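\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newcommand{\cx}{{\mathbb C}}
\newcommand{\oP}{{\mathbb P}}
\newcommand{\oZ}{{\mathbb Z}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A vanishing theorem for hyperbolic monopoles]
{Pluricomplex geometry and a vanishing theorem for hyperbolic monopoles}
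\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short proof of the theorem of Bielawski and
Schwachh\"ofer that moduli spaces of hyperbolic monopoles of half-integer
mass are pluricomplex on an open dense subset. The proof shows that this
subset is the whole moduli space.
\end{abstract}

\maketitle
\thispagestyle{empty}
\tableofcontents

\section{Introduction\label{intro}}

The subject of this paper is the moduli space $\sM_{k,m}$ of framed
$SU(2)$-monopoles on hyperbolic $3$-space, of charge $k\geq 1$ and mass
$m\in\{\frac12,1,\frac32,\dots\}$. Such a monopole has a spectral curve
$S\subset\oP^1\times\oP^1$, over which the line bundle $\sO(2m+k,-2m-k)$ is
trivial. Nash \cite{Nash} used a trivialisation to lift $S$ to the total space
of this bundle. He proved that the normal bundle $N$ of the lift satisfies
$H^\ast(S,N(-1,-1))=0$. Bielawski and Schwachh\"ofer \cite{BS} then showed
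that $\sM_{k,m}$ carries what they call a {\em strongly integrable
pluricomplex structure} wherever, in addition,
\begin{equation} H^0(S,N(-2,0))=H^0(S,N(0,-2))=0.\label{vanish}\end{equation}
Their main result on monopoles \cite[Theorem 8.3]{BS} is that \eqref{vanish}
holds on an open dense subset of $\sM_{k,m}$. They conjecture that it holds
everywhere \cite[Remark 8.5]{BS}, and they raise the question again in
\cite{BS2}.
\par
The proof in \cite{BS} first adapts the proof of Nash's vanishing theorem,
which leaves a one-dimensional obstruction. The obstruction is then removed at
an axially symmetric monopole, by a \v{C}ech computation based on Nash's
formula for the extension class of $N$. Finally, one appeals to the
real-analyticity and connectedness of $\sM_{k,m}$.
\par
We shall need none of these steps. Our argument works at an arbitrary monopole
and proves \eqref{vanish} and Nash's theorem together
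(Theorem \ref{main}). It runs as follows. The rank $2$ bundle $E$ of a
monopole has two distinguished line subbundles, and a section of one of the
three twists of $N$ gives a class in the first cohomology of twisted $\End E$
which kills both of them. Such a class is trace-free, because the two
subbundles have different degrees. It is therefore nilpotent with respect to
each subbundle, and this allows it to be extended to $\oP^3$, where it is zero
by the classical vanishing theorem for instantons.
\par
The only facts about monopoles used in this proof are Atiyah's description of
$E$ and of $S$ \cite{A}, which we recall in Section \ref{curves}. The vanishing
theorem for instantons is reproved in the appendix. In Section \ref{geometry}
we deduce, without using any result of \cite{BS}, that all of $\sM_{k,m}$ is
strongly pluricomplex.
\par
Several of the ideas are borrowed. Sending sections over a spectral curve to
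cohomology classes on the ambient surface is the method of Hitchin
\cite{Hit2}, and Nash's theorem belongs to the same tradition. Murray and
Singer \cite[\S4]{MS2} reduced the vanishing of cohomology of certain line
bundles on $S$ to the vanishing theorem for instantons. The identification of
$N$ in Lemma \ref{normal} is due to Nash, who also relates the Atiyah class of
$E$ to the Higgs field \cite{Nash2}. The step which appears to be new is the
use of this class in Lemma \ref{trace}, and it is this step that disposes of
the obstruction met in \cite{BS}.
\par
We should also mention that Franchetti and Harland \cite{FH}, following
Figueroa-O'Farrill and Gharamti \cite{FG}, have obtained by analytic methods a
tensor product decomposition of the complexified tangent bundle of the moduli
space. Its agreement with the twistorial one is a conjecture in \cite{FH}, and
its integrability is left open in \cite{FH2}.

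\bigskip

{\em Remark on notation.} We write $Q=\oP^1\times\oP^1$, with coordinates
$(\zeta,\eta)$, and $L=\sO(1,-1)$. The involution
$\sigma(\zeta,\eta)=(-1/\bar\eta,-1/\bar\zeta)$ fixes the antidiagonal
$\ol\Delta$. The symbols $\Hom$ and $\End$ denote bundles. Curves may be
singular or reducible. References to \cite{BS} follow the arXiv version.

\section{Spectral curves and their normal bundles\label{curves}}

We recall the twistor description of a monopole from \cite{A} (see also
\cite{MS1} and \cite[\S4]{MS2}). Since $2m\in\oZ$, a monopole is a
circle-invariant instanton on $S^4$. Let $\sE$ be the corresponding holomorphic
bundle on $\oP^3$. The circle action complexifies to
$\lambda.[z_0,z_1,z_2,z_3]=[\lambda z_0,z_1,\lambda z_2,z_3]$, which fixes two
lines. Their complement $X$ is a principal $\cx^\ast$-bundle
$$\pi:X\to Q,\qquad \pi[z_0,z_1,z_2,z_3]=([z_0,z_2],[z_1,z_3]),$$
and $\pi^\ast\sO(p,q)\simeq\sO(p+q)|_X$. The double cover of $\cx^\ast$ acts on
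$\sE$, with weights $\pm m$ along the fixed lines. After we shift the weights
by $m$, the group $\cx^\ast$ itself acts, and $\sE|_X$ descends to a rank $2$
bundle $E$ on the whole of $Q$:
\begin{equation}\pi^\ast E\simeq\sE|_X.\label{descent}\end{equation}
(In the notation of \cite{BS}, $E=\tilde EL^m$ over $Q-\ol\Delta$.) The local
sections of extreme weight along the two fixed lines span two line subbundles
$E_\pm\subset E$. These, and the quotients $F_\pm=E/E_\pm$, are
\begin{equation}\begin{aligned}
E_+&\simeq\sO(2m,-2m-k), &\qquad F_+&\simeq\sO(0,k),\\
E_-&\simeq\sO(-k,0), & F_-&\simeq\sO(2m+k,-2m).
\end{aligned}\label{degrees}\end{equation}
The {\em spectral curve} $S$ is the zero divisor of the composition
$E_-\to E\to F_+$. It has bidegree $(k,k)$, is $\sigma$-invariant, and does not
meet $\ol\Delta$.
\par
Over $S$ the two subbundles coincide, which gives a trivialisation $\phi$ of
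$\Hom(E_-,E_+)\simeq L^{2m+k}$ over $S$. Let $\rho:Z\to Q-\ol\Delta$ be the
total space of this line bundle minus the zero section. Let $\hat S\subset Z$
be the graph of $\phi$ and $N$ its normal bundle, viewed as a bundle on $S$.
Since $H^0(\sO_S)=\cx$, any other trivialisation is a constant multiple of
$\phi$ and gives the same $N$.

\begin{lemma} We have $N\simeq\Hom(E_-,E)|_S$, and there is an exact sequence
on $Q$
\begin{equation}
0\to\End E\longrightarrow\Hom(E_+,E)\oplus\Hom(E_-,E)\longrightarrow N\to0,
\label{res}\end{equation}
in which the first map is given by restriction to $E_+$ and to $E_-$.
\label{normal}\end{lemma}
\begin{proof} Near a point of $S$, choose a frame $e_+,e$ of $E$ with
$e_+\in E_+$. Then $E_-$ is spanned by $e_-=e_++Pe$, where $P$ is a local
equation of $S$, and $\phi(e_-)=e_+$.
\par
A point of $Z$ is a homomorphism $E_-\to E_+$, say $e_-\mapsto te_+$.
Subtracting it from the inclusion $E_-\to E$ defines a section of the rank $2$
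bundle $\rho^\ast\Hom(E_-,E)$. This section is $e_-\mapsto(1-t)e_++Pe$, so its
zero scheme is $\hat S$. As $\hat S$ has codimension $2$, the first statement
follows.
\par
Define the second map in \eqref{res} to be the surjection
$(f_+,f_-)\mapsto f_-|_S-f_+\circ\phi$. A pair lies in its kernel if and only
if $f_-(e_-)-f_+(e_+)=Pw$ for a local section $w$ of $E$. This says precisely
that the pair comes from an endomorphism, namely $e_+\mapsto f_+(e_+)$,
$e\mapsto w$, which is unique. Away from $S$ the sequence is exact because
$E=E_+\oplus E_-$.
\end{proof}

In particular, $N$ is an extension of $\Hom(E_-,F_+)|_S\simeq\sO_S(k,k)$ by
$\sO_S$. Since $\chi(\sO_S(p,q))=k(p+q+2)-k^2$, we obtain
\begin{equation}\chi(N(p,q))=2k(p+q+2).\label{chi}\end{equation}

\section{The vanishing theorem\label{vanishing}}

Throughout this section, $(p,q)$ is one of the pairs $(-2,0)$, $(-1,-1)$,
$(0,-2)$.

\begin{theorem} For every hyperbolic monopole of charge $k\geq1$ and mass
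$m>0$ with $2m\in\oZ$, and for each of the three pairs $(p,q)$,
$$H^0(S,N(p,q))=H^1(S,N(p,q))=0.$$
\label{main}\end{theorem}

We need two lemmas about a class $\xi\in H^1(Q,\End E(p,q))$. Let
$U_i=\{z_i\neq0\}$, $i=0,\dots,3$, be the standard charts of $\oP^3$, and put
$Q_i=\pi(U_i\cap X)$. Then $Q_0,Q_2$ are of the form $\cx\times\oP^1$, while
$Q_1,Q_3$ are of the form $\oP^1\times\cx$, and $\pi^{-1}(Q_i)=U_i\cap X$.

\begin{lemma} If $\xi$ restricts to zero on every $Q_i$, then $\xi=0$.
\label{hartogs}\end{lemma}
\begin{proof} The assumption means that $\xi$ is represented by a \v{C}ech
cocycle $(\xi_{ij})$ for the cover $\{Q_i\}$. By \eqref{descent},
$\pi^\ast\xi_{ij}$ is a section of $\End\sE(-2)$ over $U_i\cap U_j\cap X$. The
complement of $X$ has codimension $2$, so, by Hartogs' theorem, these sections
extend to a cocycle on $\oP^3$. Now $\End\sE$ comes from an anti-self-dual
unitary connection on $S^4$, and hence $H^1(\oP^3,\End\sE(-2))=0$
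(Proposition \ref{instanton}). Therefore $\pi^\ast\xi_{ij}=f_j-f_i$, where
$f_i$ is a holomorphic section of $\pi^\ast(\End E(p,q))$ over $\pi^{-1}(Q_i)$.
Averaging over $S^1\subset\cx^\ast$ makes each $f_i$ constant along the fibres
of $\pi$, and so $(\xi_{ij})$ is a coboundary on $Q$.
\end{proof}

We shall say that $\xi$ {\em kills} $E_\pm$ if its image in
$H^1(Q,\Hom(E_\pm,E)(p,q))$ is zero. Equivalently, $\xi$ comes from the
subbundle $\Hom(F_\pm,E)\subset\End E$ of endomorphisms vanishing on $E_\pm$.

\begin{lemma} If $\xi$ kills both $E_+$ and $E_-$, then
$\tr\xi\in H^1(Q,\sO(p,q))$ is zero.\label{trace}\end{lemma}
\begin{proof} For $(p,q)=(-1,-1)$ the whole group is zero. We treat
$(p,q)=(-2,0)$; the remaining case is the same, with $d\zeta$ in place of
$d\eta$.
\par
Choose local holomorphic connections $\nabla_i$ on $E$. The $d\eta$-components
of the differences $\nabla_j-\nabla_i$ form a cocycle, whose class
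$a(E)\in H^1(Q,\End E(0,-2))$ does not depend on the choices. It is a component
of the Atiyah class \cite{A1}. For line bundles the same construction gives
$a(\sO(r,s))=s\beta$, where $\beta$ is a generator of $H^1(Q,\sO(0,-2))$.
\par
Fix one of the two signs. We may represent $\xi$ by endomorphisms vanishing on
$E_\pm$, and we may choose the $\nabla_i$ to preserve $E_\pm$, so that they
induce connections on $F_\pm$. In frames adapted to $E_\pm$, the cocycles
representing $\xi$ and $a(E)$ then have the form
$$\begin{pmatrix}0&\ast\\0&\tr\xi\end{pmatrix},\qquad
\begin{pmatrix}\ast&\ast\\0&a(F_\pm)\end{pmatrix}.$$
Consequently, in $H^2(Q,\sO(-2,-2))$,
$$\tr\bigl(\xi\cup a(E)\bigr)=\tr\xi\cup a(F_\pm).$$
The left-hand side does not depend on the sign, while
$a(F_+)-a(F_-)=(2m+k)\beta$ by \eqref{degrees}. Hence $\tr\xi\cup\beta=0$. By
the K\"unneth formula, the product with $\beta$ is injective on
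$H^1(Q,\sO(-2,0))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] By \eqref{chi}, it is enough to
show that $H^0$ vanishes. According to \eqref{degrees},
$$\Hom(F_+,E_+)\simeq\sO(2m,-2m-2k),\qquad
\Hom(F_-,E_-)\simeq\sO(-2m-2k,2m).$$
The bundle $\Hom(E_\pm,E)$ is an extension of the dual of $\Hom(F_\pm,E_\pm)$
by $\sO$. Since $m>0$, $p,q\leq0$ and $p+q<0$, neither of these line bundles
has sections after twisting by $\sO(p,q)$. The sequence \eqref{res} therefore
identifies $H^0(S,N(p,q))$ with the space of classes
$\xi\in H^1(Q,\End E(p,q))$ which kill both $E_+$ and $E_-$.
\par
Such a $\xi$ comes from $\Hom(F_\pm,E)$, for either sign, and $\tr\xi=0$ by
Lemma \ref{trace}. The exact sequence
$$0\to\Hom(F_\pm,E_\pm)\longrightarrow\Hom(F_\pm,E)
\stackrel{\tr}{\longrightarrow}\sO\to0$$
now shows that $\xi$ comes from $\Hom(F_\pm,E_\pm)$. In other words, $\xi$ lies
in the image of each of the two groups
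$$H^1\bigl(Q,\sO(2m+p,\,q-2m-2k)\bigr),\qquad
H^1\bigl(Q,\sO(p-2m-2k,\,2m+q)\bigr).$$
As $2m+p\geq-1$, the first line bundle has no $H^1$ on $\oP^1\times\cx$. As
$2m+q\geq-1$, the second has no $H^1$ on $\cx\times\oP^1$. Thus $\xi$ restricts
to zero on every $Q_i$, and $\xi=0$ by Lemma \ref{hartogs}.
\end{proof}

\begin{remark} The assumption $m>0$ cannot be dropped. For $m=0$ the bundle $E$
is trivial, and the middle term of \eqref{res}, twisted by $\sO(-2,0)$, has
$2h^0(\sO(k-2,0))=2k-2$ independent sections. This agrees with the value of
$h^0(N(-2,0))$ found for massless monopoles in \cite[\S10]{BS}.
\end{remark}

\section{Pluricomplex geometry of the moduli space\label{geometry}}

The passage from vanishing of cohomology to geometry follows the ideas of
\cite[\S\S2, 3, 6]{BS}. We give it in full, beginning with the definitions.
\par
For $\zeta\in\oP^1$, let $l_\zeta\in H^0(\oP^1,\sO(1))\simeq\cx^2$ be a nonzero
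linear form vanishing at $\zeta$. A {\em pluricomplex structure} on a real
vector space $V$ is given by an isomorphism $V^\cx\simeq H\otimes\cx^2$ such
that every $V_\zeta=H\otimes l_\zeta$ is complementary to its conjugate. Each
$V_\zeta$ is then the $(1,0)$-space of a complex structure $J_\zeta$. Write
$\wh V_\eta$ for the conjugate of $V_{-1/\bar\eta}$. The {\em characteristic
sheaf} $\sF$ is the cokernel of the map $V_\zeta\oplus\wh V_\eta\to V^\cx$ of
bundles over $Q$, and its support is the {\em characteristic curve}.
\par
A pluricomplex structure on a manifold is {\em integrable} if every $J_\zeta$
is integrable. It is {\em strongly integrable} if the manifold parameterises
real curves in a complex manifold over $Q-\ol\Delta$ (the twistor space), so
that these curves are lifts of the characteristic curves and their normal
bundles are the characteristic sheaves (\cite[\S1]{BS}, \cite[\S4.4]{BS2}).
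\par
As in \cite{Nash,BS}, we identify a framed monopole with the graph
$\hat S\subset Z$ of a trivialisation which is invariant under the real
structure $\tau$ of $Z$ covering $\sigma$.

\begin{corollary} The whole of $\sM_{k,m}$ carries a natural integrable and
strongly integrable pluricomplex structure. At each point its characteristic
curve is the spectral curve $S$ and its characteristic sheaf is $N$.
\end{corollary}
\begin{proof} Every ruling of $Q$ meets $\ol\Delta$, so $S$ contains no ruling.
Multiplication by linear forms therefore gives embeddings
$N(-1,-1)\to N(-1,0)\to N$ with finitely supported cokernels. By
Theorem \ref{main} and \eqref{chi}, $H^1(N(-1,0))=H^1(N)=0$ and $h^0(N)=4k$.
As $\hat S$ is a local complete intersection with $H^1(N)=0$, the Douady space
of $Z$ is smooth at $\hat S$, with tangent space $H^0(N)$ \cite{Pal}. The
$4k$-dimensional manifold $\sM_{k,m}$ is thus open in its $\tau$-invariant
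part, and the tangent space $V$ at $\hat S$ satisfies $V^\cx=H^0(N)$.
\par
Put $H=H^0(N(-1,0))$ and $\wh H=H^0(N(0,-1))$. The Euler sequence
$$0\to N(-2,0)\to N(-1,0)\otimes\cx^2\to N\to0$$
and Theorem \ref{main} give $V^\cx\simeq H\otimes\cx^2$. Here $V_\zeta=l_\zeta H$
consists of the sections which vanish on $S\cap(\{\zeta\}\times\oP^1)$.
Applying $\tau$, we see that $\wh V_\eta=l_\eta\wh H$ consists of those which
vanish on $S\cap(\oP^1\times\{\eta\})$. If $(\zeta,\eta)\notin S$, then the
Koszul complex of $l_\zeta,l_\eta$,
$$0\to N(-1,-1)\to N(-1,0)\oplus N(0,-1)\to N\to0,$$
is exact, and Theorem \ref{main} gives $V^\cx=V_\zeta\oplus\wh V_\eta$. This
applies to $\eta=-1/\bar\zeta$, and so we have a pluricomplex structure, with
$\dim H=\dim\wh H=2k$.
\par
Intersecting curves with the surface $\rho^{-1}(\{\zeta\}\times\oP^1)$ defines,
near $\hat S$, a holomorphic map from the Douady space of $Z$ to the Douady
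space of $k$ points on that surface. Its differential restricts a section of
$N$ to the intersection, and so has kernel $V_\zeta$. Hence the distribution
$V_\zeta$ is involutive and $J_\zeta$ is integrable.
\par
It remains to identify $\sF$, which has the resolution
$$0\to H\otimes\sO(-1,0)\oplus\wh H\otimes\sO(0,-1)\to V^\cx\otimes\sO
\to\sF\to0.$$
Evaluation of sections induces a map $\sF\to N$. If $y=(\zeta,\eta)\in S$ has
ideal sheaf $\sI_y$, then $l_\zeta$ embeds $N(-1,0)$ in $\sI_yN$ with finitely
supported cokernel. Thus $H^1(\sI_yN)=0$, and $\sF\to N$ is surjective. The
resolution gives $\chi(\sF(p,q))=2k(p+q+2)$ for all $p,q\in\oZ$. By
\eqref{chi}, the kernel has Hilbert polynomial zero, and so $\sF\simeq N$.
\end{proof}

\begin{remark} The last step shows that evaluation at $y=(\zeta,\eta)\in S$ is
surjective, with kernel $V_\zeta+\wh V_\eta$. Consequently, near $\sM_{k,m}$,
the universal curve over the Douady space is smooth, it maps submersively to
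$Z$, and the involutive distribution tangent to the fibres of this map is
$V_\zeta+\wh V_\eta$.
\end{remark}

\appendix
\section{The vanishing theorem for instantons}

The following result is classical \cite{DM,Hit1}, \cite[Ch.~VI]{A2}. We include
the usual proof by the Penrose transform, in its Dolbeault form
(cf.\ \cite{Wood}).

\begin{proposition} Let $W$ be a hermitian bundle on $S^4$ with an
anti-self-dual unitary connection $\nabla$, and let $\sW$ be the corresponding
holomorphic bundle on $\oP^3$. Then $H^1(\oP^3,\sW(-2))=0$.
\label{instanton}\end{proposition}
\begin{proof} The twistor line $\ell_x$ over $x=(u,v)\in\cx^2$ is parameterised
by $t\mapsto[1,t,u-t\bar v,v+t\bar u]$, and $\ell_\infty=\{z_0=z_1=0\}$.
Trivialise $\sO(-2)$ by $z_0^{-2}$. In the coordinates $u,v,t$, the
$\bar\partial$-operator has components
$$\partial_{\bar t},\qquad D_1=\nabla_{\bar u}-t\nabla_v,\qquad
D_2=\nabla_{\bar v}+t\nabla_u.$$
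Anti-self-duality gives
$[\nabla_u,\nabla_v]=[\nabla_u,\nabla_{\bar u}]+[\nabla_v,\nabla_{\bar v}]=0$,
and hence
$$\Box:=\nabla_uD_1+\nabla_vD_2=\nabla_u\nabla_{\bar u}+\nabla_v\nabla_{\bar v}
=-\tfrac14\nabla^\ast\nabla.$$
Let $\omega$ be a $\bar\partial$-closed $(0,1)$-form with values in $\sW(-2)$.
Its components $\omega_0,\omega_1,\omega_2$ satisfy
$$\partial_{\bar t}\omega_j=D_j\omega_0\quad(j=1,2),\qquad
D_1\omega_2=D_2\omega_1.$$
Smoothness at $t=\infty$ implies that $\omega_0=O(|t|^{-4})$ and
$\omega_1,\omega_2=O(|t|^{-1})$, and the same holds for their derivatives in
$x$. Put
$$\psi(x)=\int_{\ell_x}(z_0dz_1-z_1dz_0)\wedge\omega\in W_x.$$
This is a smooth section of $W$ over $S^4$, and $\psi(\infty)=0$. Over $\cx^2$
it equals $\int\omega_0\,dt\wedge d\bar t$. We have
$\Box\omega_0=\partial_{\bar t}g$, where $g=\nabla_u\omega_1+\nabla_v\omega_2$.
The equation $D_1\omega_2=D_2\omega_1$ reads
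$tg=\nabla_{\bar u}\omega_2-\nabla_{\bar v}\omega_1$, so $g=O(|t|^{-2})$, and
Stokes' theorem gives $\Box\psi=0$. Thus $|\psi|^2$ is subharmonic on $\cx^2$
and tends to zero at infinity, so that $\psi=0$.
\par
By Serre duality, $\omega|_{\ell_x}$ is exact for every $x\in\cx^2$, and by
continuity also for $x=\infty$. Since $H^0(\ell_x,\sO(-2))=0$, its primitive is
unique and depends smoothly on $x$. After subtracting $\bar\partial$ of this
primitive, we may assume that $\omega_0=0$. Then $\omega_1$ and $\omega_2$ are
entire functions of $t$ which tend to zero at infinity. Hence $\omega=0$.
\end{proof}

\end{document}
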